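\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eop}{\hfill $\Box$ \vspace{1.5ex}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}

\title{REAL SURFACES OF DEGREE $d$ WITH MORE THAN $2d^2$ REAL LINES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known how many real lines can lie on a nonsingular real
surface of degree $d\ge 5$ in projective $3$-space. We show that the
surfaces with separated variables, which provide the classical
examples with $3d^2$ complex lines, carry at most $d^2+O(d)$ real
lines, whatever the real structure. We then construct, in every degree
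$d\ge 3$, a nonsingular real surface with at least $2d^2+2d$ real lines.
\end{abstract}

\setlength{\parindent}{0mm}

\section{Introduction}

In 1849, A.~Cayley and G.~Salmon found the $27$ lines of a nonsingular
cubic surface\footnote{\textit{Mathematics Subject Classification:}
14P25, 14N20, 14J70. \textit{Key words:} real algebraic surfaces, lines
on surfaces, Chebyshev polynomials, elliptic curves.}, and
L.~Schl\"afli showed some years later that all of them can be real.
This leads to two problems in any degree $d\ge 3$: find the largest
number $N(d)$ of lines on a nonsingular surface of degree $d$ in
$\CC P^3$, and find the largest number $N_\RR(d)$ of real lines on a
nonsingular real one.

Both problems are solved for quartics, and the answers differ:
$N(4)=64$ (\cite{Se}, \cite{RS}), whereas A.~Degtyarev, I.~Itenberg and
A.~S.~Sert\"oz proved in \cite{DIS} that $N_\RR(4)=56$. For $d\ge 5$
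both problems are open. Improving on B.~Segre \cite{Se}, T.~Bauer and
S.~Rams obtained in \cite{BR} the upper bound
$$N_\RR(d)\le N(d)\le 11d^2-30d+18.$$

In large degree, the best examples over $\CC$ are surfaces \textit{with
separated variables}, that is, surfaces of equation
$\varphi(x,y)=\psi(z,t)$. They were studied by L.~Caporaso, J.~Harris
and B.~Mazur in \cite{CHM}, and by S.~Boissi\`ere and A.~Sarti in
\cite{BS}. The Fermat surface is one of them, and it has $3d^2$ lines.
Over $\RR$, taking $\varphi$ and $\psi$ with real roots gives $d^2$
real lines. We are not aware of any earlier family of nonsingular real
surfaces with more than $d^2+O(d)$ real lines. We will see that no real
form of a surface with separated variables does better, so it is
natural to ask whether $N_\RR(d)$ is asymptotic to $d^2$.
\newline

In this article we answer this question in the negative, by proving that
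$$N_\RR(d)\ge 2d^2+3d \ \textrm{ if $d$ is odd},\qquad
  N_\RR(d)\ge 2d^2+2d \ \textrm{ if $d$ is even}.$$
This falls short of a full solution of the problem. We determine
neither $N_\RR(d)$ nor its leading term, and we do not know whether
the complex value $3d^2$ can be approached over $\RR$.

The construction goes as follows. We use angular coordinates on an open
subset of $\RR P^3$ in which our surface is given by
$\cos d\theta+\cos d\alpha=\cos d\beta$. They are chosen in such a way
that any curve along which the three angles vary at the same speed is a
straight line. Such a line lies on the surface exactly when three unit
vectors of the plane close up to a triangle. There are two triangles,
mirror images of each other, and each of them gives $d^2$ real lines.

Sums of Chebyshev polynomials were introduced in the study of surfaces
by S.~Chmutov, in order to produce many nodes (see \cite{Ch}). We use
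his observation on their critical values for the opposite purpose. Our
angular coordinates are of the same kind as the folding coordinates of
M.~Hoffman and W.~Withers \cite{HW}. In the last section we also use
cosets of a finite subgroup of a real elliptic curve. This is a
classical source of configurations with many incidences, see \cite{Yu}
for plane cubics and \cite{RSZ} for space quartics.

\vspace{2ex}
\textbf{Organization of this article}

Section \ref{separated} bounds the number of real lines on surfaces
with separated variables. It serves for comparison and is not used
later. In section \ref{statement} we define the surfaces $X_d$ and state
our main result (Theorem \ref{main}). We check in section \ref{smooth}
that these surfaces are nonsingular, and we find their real lines in
section \ref{lines}. The count is completed in section \ref{proof}.
Section \ref{elliptic} gives a second construction of surfaces with
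$2d^2$ real lines, which starts from an arbitrary real elliptic curve.

\vspace{2ex}
\textbf{Notation}

A surface or a line in $\CC P^3$ is called \textit{real} if it is
defined by real equations. A surface is \textit{nonsingular} if it has
no singular point over $\CC$. We always assume that $d\ge 3$.

\vspace{2ex}
The Chebyshev polynomial $T_d$ is defined by
$T_d(\cos\theta)=\cos d\theta$. It has the same parity as $d$, and its
critical values are $1$ and $-1$. We will need the standard expansion
\begin{equation}\label{cheb}
2T_d(w)=\sum_{0\le j\le d/2}(-1)^j\frac{d}{d-j}\binom{d-j}{j}(2w)^{d-2j}.
\end{equation}

\section{Surfaces with separated variables}\label{separated}

\begin{defi}
A surface $\{F=0\}$ in $\CC P^3$ has separated variables if there is a
decomposition $\CC^4=V_1\oplus V_2$ into two $2$-dimensional complex
subspaces such that $F(v_1+v_2)=\varphi(v_1)-\psi(v_2)$, where
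$\varphi$ and $\psi$ are forms on $V_1$ and $V_2$.
\end{defi}

The decomposition is not required to be real. Such a surface is
nonsingular if and only if $\varphi$ and $\psi$ have $d$ distinct roots
each.

\subsection{Complex lines}

The following description is taken from \cite{CHM} and \cite{BS}. We
recall its short proof.

\begin{lemma}\label{joins graphs}
Every line on a nonsingular surface with separated variables is of one
of the following two types:
\begin{itemize}
\item the line joining a root of $\varphi$ to a root of $\psi$,
\item the graph of a linear isomorphism $g:V_1\to V_2$ such that
  $\psi\circ g=\varphi$.
\end{itemize}
Two such isomorphisms induce the same map $P(V_1)\to P(V_2)$ if and
only if their ratio is a $d$-th root of unity.
\end{lemma}
\textit{Proof: }Let $W\subset\CC^4$ be a $2$-dimensional subspace on
which $F$ vanishes. If $W$ projects isomorphically to $V_1$, it is the
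graph of a linear map $g$ with $\psi\circ g=\varphi$. This map is
invertible, since $\varphi$ is not a power of a linear form. The same
argument applies if $W$ projects isomorphically to $V_2$. In the
remaining case $W$ contains a nonzero vector of $V_1$ and a nonzero
vector of $V_2$, and these are roots of $\varphi$ and $\psi$. The last
assertion follows from the homogeneity of $\psi$.\eop

\subsection{Real lines}

Denote by $c$ the complex conjugation of $\CC^4$.

\begin{lemma}\label{invariant}
Let $X$ be a nonsingular real surface with separated variables. Then
the decomposition $V_1\oplus V_2$ can be chosen so that $c$ either
preserves or exchanges $V_1$ and $V_2$.
\end{lemma}
\textit{Proof: }The Hessian of $F$ is the product of the Hessians of
$\varphi$ and $\psi$. So it is a product of linear forms, each of which
lies in $V_1^*$ or in $V_2^*$. Since $X$ is real, $c$ permutes these
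forms up to scalars.

The roots of the Hessian of $\varphi$ are the critical points of the map
$(\varphi_x:\varphi_y)$, which has degree $d-1\ge 2$. Hence there are at
least two of them. If there are exactly two, the map is totally
ramified at both. In suitable coordinates $\varphi_x$ and $\varphi_y$
are then combinations of $x^{d-1}$ and $y^{d-1}$, and the equality of
the mixed derivatives gives $\varphi=ax^d+by^d$. The same holds for
$\psi$.

Suppose that one of the two Hessians, say that of $\varphi$, has at
least three distinct roots. Three pairwise non-proportional factors of
the Hessian of $F$ are linearly dependent if and only if they lie in the
same $V_i^*$. So $c$ maps $V_1^*$ to $V_1^*$ or to $V_2^*$. In the first
case it permutes the remaining factors, which span $V_2^*$. In the second
case it exchanges $V_1^*$ and $V_2^*$.

Otherwise the Hessian of $F$ has four distinct factors, and $F$ is a
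combination of their $d$-th powers. Any partition of these factors into
two pairs then separates the variables, and an involution of a set with
four elements preserves at least one such partition.\eop

\begin{prop}\label{old bound}
A nonsingular real surface of degree $d\ge 30$ with separated variables
contains at most $d^2+4d$ real lines.
\end{prop}
\textit{Proof: }Choose a decomposition as in Lemma \ref{invariant}. Let
$\Gamma$ be the group of the holomorphic and antiholomorphic
automorphisms of the sphere $P(V_1)$ which preserve the set of roots of
$\varphi$. It is finite, hence conjugate to a subgroup of $O(3)$. A
nontrivial rotation in $\Gamma$ has a free orbit among the roots, so its
order is at most $d$. By the classification of the finite subgroups of
$O(3)$, the group $\Gamma$ contains at most $\max(2d,60)=2d$ rotations
and at most $\max(d+1,15)=d+1$ reflections.

Suppose first that $c$ preserves $V_1$ and $V_2$. There are $d^2$ lines
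of the first type of Lemma \ref{joins graphs}. The graph of $g$ is real
only if $g$ is real. The isomorphisms $g$ induce at most $2d$ maps
$P(V_1)\to P(V_2)$, and each of these comes from at most two real ones.
So there are at most $d^2+4d$ real lines.

Suppose now that $c$ exchanges $V_1$ and $V_2$. A real line of the first
type joins a root of $\varphi$ to its conjugate, so there are at most $d$
of them. If the graph of $g$ is real, then $(c\circ g)^2$ is the identity
of $V_1$. Thus $c\circ g$ is an antilinear involution, and it induces a
reflection which belongs to $\Gamma$. Each reflection comes from at most
$d$ isomorphisms $g$. So there are at most $d+d(d+1)$ real lines.\eop

\section{The surfaces $X_d$}\label{statement}

Let $(x:y:z:t)$ be real homogeneous coordinates on $\CC P^3$, and put
$$u=x+iy,\qquad v=x-iy,\qquad r^2=uv=x^2+y^2.$$
For a linear form $w$, we set
$$S(w)=r^d\,T_d(w/r).$$
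Only even powers of $r$ occur in this expression, so $S(w)$ is a form of
degree $d$ in $x,y,z,t$.

\begin{defi}
The surface $X_d$ is the real surface of degree $d$ defined by the form
$$F_d=S(x)+S(z)-S(t).$$
The line $\{x=y=0\}$ is called the axis.
\end{defi}

If $x=r\cos\theta$, $y=r\sin\theta$, $z=r\cos\alpha$ and
$t=r\cos\beta$, then
$F_d=r^d(\cos d\theta+\cos d\alpha-\cos d\beta)$. This is the equation
mentioned in the introduction.

\vspace{2ex}
Here is our main result. It will be proved in section \ref{proof}.

\begin{thm}\label{main}
For any $d\ge 3$, the surface $X_d$ is nonsingular. It contains at least
$2d^2+3d$ real lines if $d$ is odd, and at least $2d^2+2d$ real lines if
$d$ is even. If $d\ge 6$, it contains no other real line.
\end{thm}

\begin{cor}
One has $\liminf_{d\to\infty}N_\RR(d)/d^2\ge 2$.\eop
\end{cor}

\textbf{Example: }The cubic $X_3$ is given by
$$4(x^3+z^3-t^3)-3(x^2+y^2)(x+z-t)=0,$$
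and the theorem accounts for all of its $27$ lines. The quintic $X_5$ is
given by
$$16(x^5+z^5-t^5)-20(x^2+y^2)(x^3+z^3-t^3)+5(x^2+y^2)^2(x+z-t)=0,$$
and it contains at least $65$ real lines.

\section{Nonsingularity of $X_d$}\label{smooth}

\begin{prop}\label{nonsing}
The surface $X_d$ is nonsingular.
\end{prop}
\textit{Proof: }The map
$(\theta,z,t)\mapsto(\cos\theta:\sin\theta:z:t)$ is a local
biholomorphism from $\CC^3$ onto the open set $\{x^2+y^2\ne 0\}$ of
$\CC P^3$. In these coordinates, $X_d$ is the zero set of the function
\begin{equation}\label{affine}
\cos d\theta+T_d(z)-T_d(t).
\end{equation}
At a critical point of this function, each of the three terms is equal
to $1$ or $-1$. The critical value is then an odd integer, so it is not
zero.

It remains to consider the two planes $\{y=\pm ix\}$. On each of them
$(x:z:t)$ are homogeneous coordinates and $r^2=0$. By (\ref{cheb}), the
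restriction of $F_d$ to such a plane is $2^{d-1}(x^d+z^d-t^d)$. This form
defines a nonsingular curve, so $X_d$ has no singular point on these
planes.\eop

\section{The real lines of $X_d$}\label{lines}

The restriction of $F_d$ to the axis is $2^{d-1}(z^d-t^d)$, so the axis
is not contained in $X_d$. We sort the real lines of $X_d$ according to
whether they meet it.

\subsection{Lines which meet the axis}

The real planes containing the axis are the planes
$$M_\theta=\{x\sin\theta=y\cos\theta\},\qquad 0\le\theta<\pi.$$

\begin{lemma}\label{meeting}
The real lines of $X_d$ which meet the axis are the following ones, where
$\theta$ runs over the $d$ solutions of $\cos d\theta=0$ in $[0,\pi)$:
\begin{itemize}
\item the lines $M_\theta\cap\{t=z\}$,
\item if $d$ is even, the lines $M_\theta\cap\{t=-z\}$.
\end{itemize}
\end{lemma}
\textit{Proof: }A real line which meets the axis, and is distinct from
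it, lies in a unique plane $M_\theta$. The complement of the axis in
$M_\theta$ is an affine plane with coordinates $(z,t)$, in which $X_d$ is
the zero set of (\ref{affine}). Neither $z$ nor $t$ can be constant on a
line contained in this set. So such a line has an equation $t=az+b$ with
$a$ and $b$ real and $a\neq 0$, and the condition is
$$T_d(az+b)=T_d(z)+\cos d\theta.$$
The coefficients of $z^d$ and $z^{d-1}$ give $a^d=1$ and $b=0$. Hence
either $a=1$, or $a=-1$ and $d$ is even. In both cases
$T_d(az)=T_d(z)$, and the condition reduces to $\cos d\theta=0$.\eop

\subsection{Lines which do not meet the axis}

On a real line disjoint from the axis, $z$ and $t$ are real linear forms
in $x$ and $y$. So these lines are parametrized bijectively by the pairs
$(\sigma,\tau)\in\CC^2$ as follows
$$L(\sigma,\tau)=\left\{z=\frac{\sigma u+\bar\sigma v}{2},\quad
t=\frac{\tau u+\bar\tau v}{2}\right\}.$$
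For $\sigma\in\CC$, define the binary form
$$P_\sigma(u,v)=2\,S\left(\frac{\sigma u+\bar\sigma v}{2}\right).$$
Since $x=(u+v)/2$, the line $L(\sigma,\tau)$ is contained in $X_d$ if and
only if
\begin{equation}\label{three forms}
P_1+P_\sigma=P_\tau.
\end{equation}

\subsubsection{$|\sigma|$ and $|\tau|$ belong to $\{0,1\}$}

\begin{lemma}\label{unit}
Suppose that $|\sigma|$ and $|\tau|$ belong to $\{0,1\}$. Then
$L(\sigma,\tau)$ is contained in $X_d$ if and only if one of the following
conditions holds:
\begin{itemize}
\item $\sigma^d=e^{2\pi i/3}$ and $\tau^d=e^{\pi i/3}$,
\item $\sigma^d=e^{-2\pi i/3}$ and $\tau^d=e^{-\pi i/3}$,
\item $d$ is odd, $\sigma=0$ and $\tau^d=1$,
\item $d$ is odd, $\sigma^d=-1$ and $\tau=0$.
\end{itemize}
\end{lemma}
\textit{Proof: }If $\sigma=e^{i\lambda}$ with $\lambda$ real, then
$$P_\sigma(e^{i\theta},e^{-i\theta})=2T_d(\cos(\theta+\lambda))
=2\cos(d\theta+d\lambda)$$
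for any real $\theta$. By homogeneity, we get
$$P_\sigma=\sigma^du^d+\bar\sigma^dv^d\qquad\textrm{if } |\sigma|=1.$$
On the other hand, $P_0=0$ if $d$ is odd, and $P_0=\pm 2(uv)^{d/2}$ if
$d$ is even.

If $|\sigma|=|\tau|=1$, equation (\ref{three forms}) is therefore
equivalent to $1+\sigma^d=\tau^d$. The equality $|1+\sigma^d|=1$ means
that $\Ree\sigma^d=-1/2$, and we obtain the first two cases. If exactly one
of $\sigma$ and $\tau$ is zero, equation (\ref{three forms}) forces $P_0=0$,
and we obtain the last two cases. Finally $\sigma=\tau=0$ is not a
solution, since $P_1\ne 0$.\eop

\subsubsection{$|\sigma|$ or $|\tau|$ does not belong to $\{0,1\}$}

This case is needed only for the last assertion of Theorem \ref{main}.
Define
\begin{displaymath}
\begin{array}{rcl}
A(\sigma)&=&\sigma^{d-2}(|\sigma|^2-1),\\[0.5ex]
G(p)&=&(d-1)-(d-3)p,\\[0.5ex]
H(p)&=&(d-1)(d-2)-2(d-2)(d-4)p+(d-4)(d-5)p^2,
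\end{array}
\end{displaymath}
and denote by $c_k(\sigma)$ the coefficient of $u^{d-k}v^k$ in $P_\sigma$.

\begin{lemma}\label{coefficients}
Suppose that $d\ge 6$. Then $c_0(\sigma)=\sigma^d$ and
$c_1(\sigma)=d\,A(\sigma)$. If moreover $\sigma\ne 0$ and
$p=1/|\sigma|^2$, then
$$c_2(\sigma)=\frac d2\,A(\sigma)\,\frac{\bar\sigma}{\sigma}\,G(p),
\qquad
c_3(\sigma)=\frac d6\,A(\sigma)\,\frac{\bar\sigma^2}{\sigma^2}\,H(p).$$
\end{lemma}
\textit{Proof: }Put $\rho=|\sigma|^2$. For $2k\le d$, formula (\ref{cheb})
gives
$$c_k(\sigma)=\sigma^{d-2k}\sum_{j=0}^k(-1)^j\frac{d}{d-j}\binom{d-j}{j}
\binom{d-2j}{k-j}\rho^{k-j}.$$
For $k=0$ and $k=1$, the sum is $1$ and $d(\rho-1)$. For $k=2$, it is
$$\frac d2\Big((d-1)\rho^2-2(d-2)\rho+(d-3)\Big)
=\frac d2(\rho-1)\,\rho\, G(1/\rho).$$
For $k=3$, it is
$$\frac d6\Big((d-1)(d-2)\rho^3-3(d-2)(d-3)\rho^2+3(d-3)(d-4)\rho
-(d-4)(d-5)\Big),$$
which factors as $\frac d6(\rho-1)\,\rho^2H(1/\rho)$. It remains to use
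$\rho/\sigma^2=\bar\sigma/\sigma$.\eop

\begin{lemma}\label{no other}
If $d\ge 6$ and $L(\sigma,\tau)$ is contained in $X_d$, then $|\sigma|$
and $|\tau|$ belong to $\{0,1\}$.
\end{lemma}
\textit{Proof: }Since $P_1=u^d+v^d$, equation (\ref{three forms}) gives
$1+\sigma^d=\tau^d$ and $c_k(\sigma)=c_k(\tau)$ for $k=1,2,3$. In
particular $A(\sigma)=A(\tau)$, and we have to show that this number is
zero. Suppose that it is not. Then $\sigma\tau\ne 0$, and we put
$$p=\frac1{|\sigma|^2},\qquad q=\frac1{|\tau|^2},\qquad
\eta=\frac{\bar\sigma\tau}{\sigma\bar\tau}.$$
We have $|\eta|=1$, and Lemma \ref{coefficients} yields
$$G(q)=\eta\, G(p),\qquad H(q)=\eta^2H(p).$$
We distinguish two cases.
\begin{itemize}
\item Suppose that $G(p)\ne 0$. Then $\eta$ is real, so $\eta=\pm1$ and
  $H(p)=H(q)$. If $\eta=-1$, then $p\ne q$, and the two equations give
  $$\frac{p+q}{2}=\frac{d-1}{d-3}\qquad\textrm{and}\qquad
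    \frac{p+q}{2}=\frac{d-2}{d-5}.$$
  This is impossible, as $(d-2)(d-3)-(d-1)(d-5)=d+1$. Hence $\eta=1$ and
  $p=q$.
\item Suppose that $G(p)=0$. Then $G(q)=0$ and $p=q=\frac{d-1}{d-3}$. One
  computes $H(p)=-\frac{2(d-1)(d-5)}{(d-3)^2}\ne 0$, so $\eta=\pm1$.
\end{itemize}
In both cases $|\sigma|=|\tau|$, hence $\tau^2=\eta\sigma^2$. The equality
$A(\sigma)=A(\tau)\ne 0$ now gives $\sigma^{d-2}=\tau^{d-2}$, and thus
$$1+\sigma^d=\tau^d=\eta\,\sigma^d.$$
This rules out $\eta=1$. So we are in the second case, with $\eta=-1$ and
$\sigma^d=-1/2$. Then the rational number $p$ satisfies $p^d=4$, which is
impossible.\eop

\section{Proof of Theorem \ref{main}}\label{proof}

The surface $X_d$ is nonsingular by Proposition \ref{nonsing}.

Each of the first two cases of Lemma \ref{unit} gives $d^2$ real lines,
and if $d$ is odd each of the last two gives $d$ more. These lines are
pairwise distinct, since they have distinct parameters $(\sigma,\tau)$.
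None of them meets the axis. Lemma \ref{meeting} adds $d$ lines if $d$ is
odd, and $2d$ lines if $d$ is even. The total is $2d^2+3d$ in the first
case and $2d^2+2d$ in the second.

If $d\ge 6$, Lemmas \ref{meeting}, \ref{unit} and \ref{no other} show that
this list contains all the real lines of $X_d$.\eop

\section{Remark on an elliptic version of Theorem \ref{main}}\label{elliptic}

The $2d^2$ lines of the first two cases of Lemma \ref{unit} are indexed by
pairs of points in cosets of the group of $d$-th roots of unity. One can
replace the circle by any real elliptic curve. The additional lines are no
longer visible, but the leading term is kept, and the resulting surfaces
depend on continuous parameters.

\vspace{2ex}
Let $E$ be a real elliptic curve with real origin $O$. The component $E^0$
of its real part which contains $O$ is a circle group, so it has a subgroup
$K$ of order $d$. Let $\pi:E\to E'=E/K$ be the quotient map, and put
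$O'=\pi(O)$. Denote by $W$ (resp. $W'$) the space of rational functions on
$E$ (resp. $E'$) with no pole except one of order at most $4$ at $O$
(resp. $O'$). Both spaces have dimension $4$ and are defined over $\RR$.

For a point $p$ different from the origin, we write $e_p$ for the linear
form $f\mapsto f(p)$. By the Riemann--Roch and Abel theorems, the forms
attached to three distinct points are independent, and the forms attached
to four distinct points are dependent if and only if these points add up to
zero.

For $f\in W$, the product of the translates of $f$ by the elements of $K$
is invariant under $K$, and so it defines an element $\nu(f)$ of $W'$. The
map $\nu:W\to W'$ is a real homogeneous polynomial map of degree $d$, which
vanishes only at $0$. For $a\in E'\setminus\{O'\}$, one has
\begin{equation}\label{norm}
e_a\circ\nu=\prod_{\pi(p)=a}e_p.
\end{equation}

\begin{prop}
There is a Zariski dense set of real linear forms $\lambda$ on $W'$ for
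which the surface $\{\lambda\circ\nu=0\}$ of degree $d$ in $P(W)$ is
nonsingular and contains at least $2d^2$ real lines.
\end{prop}
\textit{Proof: }The argument has three steps.
\begin{description}
\item[Step 1.] Let $a_1,a_2,a_3,a_4$ be distinct points of
  $E'\setminus\{O'\}$ which add up to zero. Up to a scalar, there is a
  unique nonzero form $\lambda$ which can be written both as a combination
  of $e_{a_1}$ and $e_{a_2}$, and as a combination of $e_{a_3}$ and
  $e_{a_4}$. By (\ref{norm}), the form $\lambda\circ\nu$ vanishes on the
  line $\{e_p=e_q=0\}$ whenever $(\pi(p),\pi(q))$ is $(a_1,a_2)$ or
  $(a_3,a_4)$. These $2d^2$ lines are distinct, because any three of the
  forms $e_p$ are independent. If the points $a_i$ lie in $\pi(E^0)$, then
  all their preimages lie in $E^0$. In this case the $2d^2$ lines are real,
  and $\lambda$ can be chosen real.

\item[Step 2.] The map $(a_1,a_2,a_3)\mapsto[\lambda]$ is a rational map
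  from $(E')^3$ to $P(W'^*)$, and it is dominant. Indeed, the map
  $a\mapsto[e_a]$ extends to an embedding of $E'$ in $P(W'^*)$ as a curve of
  degree $4$. The projection from a general point maps this curve
  birationally onto a plane curve with only nodes as singularities (see
  \cite[IV.3]{Ha}). A plane quartic of geometric genus $1$ has two nodes. So
  a general point lies on two secant lines with four distinct endpoints, none
  of which is $O'$. These endpoints are coplanar, hence they add up to zero.

\item[Step 3.] The set $\pi(E^0)^3$ is Zariski dense in $(E')^3$. By Step 2,
  the real forms $\lambda$ obtained in Step 1 are therefore Zariski dense in
  $W'^*$. The linear system of the surfaces $\{\lambda\circ\nu=0\}$ has no
  base point, since $\nu$ vanishes only at $0$. By Bertini's theorem, these
  surfaces are nonsingular for all $\lambda$ in a nonempty Zariski open
  set.\eop
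\end{description}

\end{document}
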